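# A short proof of the Bell–Smertnig theorem on D-finite Bézivin series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell and Smertnig determined the multivariate D-finite power series whose coefficients are sums of at most $r$ elements of a finitely generated multiplicative group $G$. We give a short proof of their theorem at full strength, retaining both $G$ and $r$ in the conclusion. Beyond textbook algebra, it uses only the finiteness theorem for unit equations. The main simplification is to restrict the coefficient sequence to lines, which controls both the denominator and the final constants.

## 1. The theorem and what is new

Let $K$ be a field of characteristic zero, $\mathbb N=\{0,1,\dots\}$, and $x=(x_1,\dots,x_d)$. For a subgroup $G\le K^*$, let $rG_0$ be the set of sums of at most $r$ elements of $G$, including the empty sum $0$.

A series in $K[[x]]$ is *Bézivin* if its coefficients lie in $rG_0$ for some $r$ and some finitely generated $G$. It is *D-finite* if its partial derivatives of all orders span a finite-dimensional space over $K(x)$.

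A *cell*, or simple linear set, is the image of a map
$$\varphi:\mathbb N^s\to\mathbb N^d,\qquad \varphi(m)=a_0+m_1a_1+\dots+m_sa_s,$$
where $s\ge0$, all $a_i\in\mathbb N^d$, and $a_1,\dots,a_s$ are linearly independent. We call $\varphi$ its *parametrization*.

**Theorem** (Bell–Smertnig [BS, Theorem 1.1]). *Let $G\le K^*$ be finitely generated, and let $F=\sum_{n\in\mathbb N^d}f(n)x^n$ have coefficients in $rG_0$. The following are equivalent.*

**(a)** *$F$ is D-finite.*

**(b)** *$F$ is rational.*

**(c)** *$F$ is a finite sum of series*
$$\frac{g_0u_0}{(1-g_1u_1)\cdots(1-g_su_s)},$$
*where the $g_j$ lie in $G$, the $u_j$ are monomials, and $u_1,\dots,u_s$ are algebraically independent.*

**(d)** *$F$ is such a sum in which any two summands have equal or disjoint supports, and each $n\in\mathbb N^d$ lies in the support of at most $r$ summands.*

**(e)** *There is a partition of $\mathbb N^d$ into finitely many cells, on each of which*
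$$f(\varphi(m))=\sum_{i=1}^{l}g_{i,0}\,g_{i,1}^{m_1}\cdots g_{i,s}^{m_s}\qquad(m\in\mathbb N^s),$$
*with $0\le l\le r$ and all $g_{i,j}\in G$.*

The case $r=1$ gives their classification of D-finite Pólya series [BS, Theorem 1.2].

**Previous work.** The one-variable theory goes back to Pólya [P] and Bézivin [B]. In several variables, Bell and Chen [BC] proved that a D-finite series with finitely many distinct coefficients is rational. Bell, Nguyen and Zannier [BNZ] extended this to coefficients of small height, and determined the denominator using the Manin–Mumford theorem for tori. The only proof of the full theorem that I know is the one in [BS].

**What is new.** The contribution is the proof. Both proofs use the unit equation theorem. Otherwise they compare as follows.

| Step | In [BS] | Here |
|---|---|---|
| Rationality | Lipshitz's multivariate P-recursiveness, theorems of Nagata and Roquette, induction on $d$ | One differential equation at a time (§4) |
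| Binomial denominators | Algebraic closedness of Hahn series fields, Vandermonde and valuation estimates, descent from fractional exponents, induction on $d$ | Simple poles along an edge of the Newton polytope, then Krull's intersection theorem (§5) |
| Partition into cells | Boolean closure of semilinear sets, the Eilenberg–Schützenberger–Ito theorem | The Euclidean algorithm (§6) |
| No polynomial factors, constants in $G$, at most $r$ terms | Three separate arguments | One unit equation on one generic line (§3) |

The main new arguments are those of §3 and §5. Sections 4 and 6 streamline known ideas, which are credited there. No result of [BS] is used, and the one-variable case is not assumed.

## 2. Tools

The work is in (a)⇒(e). Extending $K$ preserves (a) and does not affect (e), so **in §§2–6 we assume that $K$ is algebraically closed**.

We quote two results. Call a nonempty vanishing sum of elements of $K^*$ a *block* if no proper nonempty subsum vanishes. Every vanishing sum of elements of $K^*$ can be partitioned into blocks, and each block has at least two terms.

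**(U) Unit equation theorem** (Evertse [E], van der Poorten–Schlickewei [PS]; see also [ESS, Theorem 1.1]). *Given a finitely generated group $\Gamma\le K^*$ and an integer $M$, there is a finite set $E\subset\Gamma$ that contains the quotient of any two terms of any block of at most $M$ elements of $\Gamma$.*

The second is Krull's intersection theorem: the powers of a proper ideal in a Noetherian domain intersect in zero [AM, Corollary 10.18]. Applied to $R/(Q)$, it reads as follows.

**(K)** *Let $Q$ be irreducible in a polynomial ring $R$ in finitely many variables over $K$. Let $I$ be an ideal with $(Q)+I\ne R$. If $A\in(Q)+I^j$ for all $j$, then $Q\mid A$.*

We also use two elementary remarks.

- Multiplication by a polynomial preserves D-finiteness. It also preserves the Bézivin property, after enlarging $G$ and $r$.
- For each finitely generated $\Gamma\le K^*$, some prime number $p$ has no positive power in $\Gamma$, because the primes are multiplicatively independent. We call such a $p$ *independent of* $\Gamma$.

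## 3. Exponential polynomials

An *exponential polynomial* on $\mathbb N^s$ is a finite sum $h(m)=\sum_iA_i(m)\chi_i(m)$, where the $A_i$ are polynomials and the $\chi_i:\mathbb Z^s\to K^*$ are homomorphisms.

**Lemma 1.** *Let $G$ be finitely generated, and let $h$ be an exponential polynomial on $\mathbb N^s$ with values in $rG_0$. There is $N\ge1$ such that, for each $a\in\mathbb N^s$, the function $m\mapsto h(a+Nm)$ is a sum of at most $r$ functions $g\chi(m)$, with $g\in G$ and $\chi:\mathbb Z^s\to G$ a homomorphism.*

*Proof.* **Removing torsion.** Let $\Gamma$ be the finitely generated group generated by $G$ and the values of the $\chi_i$. Choose $N\ge1$ that kills the torsion subgroups of $\Gamma$ and $\Gamma/G$. Then $\Delta=\{\gamma^N:\gamma\in\Gamma\}$ is torsion-free, and so is its image in $\Gamma/G$.

Replace $h(m)$ by $h(a+Nm)$ and collect terms. Now the $\chi_i$ are distinct and take values in $\Delta$, and the $A_i$ are nonzero.

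**Choosing a line.** Choose $v\in\mathbb N^s$ such that, with $\alpha_i=\chi_i(v)$:

1. the $\alpha_i$ are distinct;
2. $\alpha_i\in G$ only if $\chi_i(\mathbb Z^s)\subseteq G$;
3. $A_i(v)=A_i(0)$ only if $A_i$ is constant.

The first two conditions exclude the kernels of finitely many nontrivial homomorphisms from $\mathbb Z^s$ to torsion-free groups, and each such kernel lies in a hyperplane. So all excluded points are zeros of one nonzero polynomial, and $v$ exists.

Write $A_i(tv)=\sum_jc_{ij}t^j$. Take a prime $p$ independent of $\Gamma$, and let $t$ run through the powers of $p$. For each $t$ we have an equation
$$\sum_{(i,j):\,c_{ij}\ne0}c_{ij}t^j\alpha_i^t\;-\;g_1-\dots-g_l=0,\tag{1}$$
where $l\le r$ and the $g_k\in G$ depend on $t$. Call the terms of the first sum *main terms*. All terms of (1) lie in a fixed finitely generated group and their number is bounded, so (U) supplies a finite set $E$. Partition each equation (1) into blocks.

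**Separating the main terms.** The quotient of the main terms indexed by $(i,j)\ne(i',j')$ is an injective function of $t$. Indeed, equal values at $t\ne t'$ would give
$$(t/t')^{j-j'}(\alpha_i/\alpha_{i'})^{t-t'}=1.$$
The independence of $p$ forces $j=j'$. Since $\Delta$ is torsion-free, we then get $\alpha_i=\alpha_{i'}$, so $i=i'$.

For large $t$ these quotients therefore avoid $E$, and no block contains two main terms. Thus the main terms are the sums of *disjoint* nonempty subfamilies of $g_1,\dots,g_l$. Moreover, each main term lies in one of the finitely many cosets $-\varepsilon G$ with $\varepsilon\in E$.

**Conclusion.** A given main term lies in the same coset for two values $t\ne t'$, so
$$(t/t')^j\alpha_i^{t-t'}\in G.$$
The independence of $p$ forces $j=0$. Then $\alpha_i\in G$, because the image of $\Delta$ in $\Gamma/G$ is torsion-free.

By condition 3, every $A_i$ is therefore a nonzero constant, and the main terms are exactly the $A_i\alpha_i^t$. By condition 2, every $\chi_i$ takes values in $G$. Finally, fix one large $t$ and write $A_i\alpha_i^t=\sum_{k\in J_i}g_k$ with disjoint sets $J_i\subseteq\{1,\dots,l\}$. Then
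$$h(m)=\sum_i\sum_{k\in J_i}(g_k\alpha_i^{-t})\,\chi_i(m)$$
has at most $r$ terms, all of the required form. ∎

**Corollary 2.** *A rational Bézivin series in one variable $u$ has only simple poles in $K$.*

*Proof.* By partial fractions, its coefficients agree with an exponential polynomial from some index on. Apply Lemma 1 to this tail. The series is then a polynomial plus finitely many terms $gu^a/(1-g'u^N)$, and each of these has only simple poles. ∎

## 4. Rationality

This step combines Bézivin's choice of indices $p^e+c$, also used in [BS, §4], with the gap argument of [BC, §2]. As in [BNZ], the denominator comes from the leading coefficients of the differential equations.

**Proposition 3.** *A D-finite Bézivin series $F$ is rational.*

*Proof.* It suffices to find, for each $i$, a nonzero polynomial whose product with $F$ has bounded degree in $x_i$. Multiplying $F$ by all $d$ of these polynomials then gives a polynomial.

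Fix $i$ and put $\theta=x_i\,\partial/\partial x_i$. For any D-finite series $H$, the series $\theta^jH$ are linearly dependent over $K[x]$. Moving the polynomial coefficients inside by the Leibniz rule gives
$$\sum_{j=0}^k\theta^j(P_jH)=0,\qquad P_j\in K[x],\quad P_k\ne0.\tag{2}$$

**Long gaps force bounded degree.** Write $H=\sum_mH_mx_i^m$, where the $H_m$ are series in the other variables. The coefficient of $x_i^m$ in (2) gives a finite recurrence
$$\sum_{\nu}\rho_\nu(m)H_{m-\nu}=0.$$
Here the $\rho_\nu$ are polynomials in $m$ and the other variables, not all zero. The first nonzero $\rho_\nu$ vanishes for only finitely many integers $m$. Hence there is $T$ such that, for all large $m$, the vanishing of $H_{m-1},\dots,H_{m-T}$ implies that of $H_m$. So if $(H_m)$ has arbitrarily long runs of zeros, $H$ has bounded degree in $x_i$.

**Producing gaps.** Now take (2) for $H=F$, and let $b_j(n)$ be the coefficient of $x^n$ in $P_jF$. Then
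$$\sum_{j=0}^k n_i^{\,j}\,b_j(n)=0\qquad(n\in\mathbb N^d).$$
All the $b_j(n)$ lie in $r'G'_0$ for some $r'$ and some finitely generated $G'$. Take a prime $p$ independent of $G'$, and fix $c\in\mathbb N$. When $n_i=p^e+c$, the binomial theorem turns this relation into
$$p^{ek}b_k(n)+\sum_{j<k}p^{ej}\beta_j=0.\tag{3}$$
Each $\beta_j$ is a combination of $b_j(n),\dots,b_k(n)$ with nonnegative integer coefficients that do not depend on $e$ or $n$. So (3) expands into a vanishing sum of boundedly many elements of the cosets $p^{ej}G'$, $0\le j\le k$.

Apply (U) to $\langle G',p\rangle$. The cosets $p^mG'$, $m\in\mathbb Z$, are disjoint, so only finitely many of them meet $E$. For large $e$, no block can therefore contain terms with different $j$. Summing the blocks with $j=k$ gives $b_k(n)=0$.

Thus, for each fixed $c$, the coefficient of $x_i^{p^e+c}$ in $P_kF$ vanishes for all large $e$. Using finitely many consecutive values of $c$ at once gives arbitrarily long runs of zeros. Since $P_kF$ is D-finite, it has bounded degree in $x_i$. ∎

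## 5. The denominator

The idea is visible in the expansion
$$\frac1{1-u-y}=\sum_{k\ge0}\frac{y^k}{(1-u)^{k+1}}.$$
Expanding along one edge of the Newton polygon creates multiple poles, which Corollary 2 forbids. We show that an irreducible denominator can avoid this only if it divides its own edge polynomial.

**Proposition 4.** *A rational Bézivin series $F$ can be written as*
$$F=\frac{P}{\prod_{i=1}^l(1-c_ix^{a_i})},\qquad P\in K[x],\quad c_i\in K^*,\quad a_i\in\mathbb N^d\setminus\{0\}.\tag{4}$$

*Proof.* It suffices to show that each irreducible factor $Q$ of the reduced denominator divides a product of such binomials. After multiplying $F$ by the rest of the denominator, we may assume that $F=P/Q$ with $Q\nmid P$.

Let $I=(x_1,\dots,x_d)$. Truncating $F$ in $P=QF$ shows that $P\in(Q)+I^j$ for all $j$. By (K), we must have $Q(0)\ne0$. Normalize so that $Q(0)=1$.

**Choosing an edge.** Write $|n|=n_1+\dots+n_d$, and let $\|n\|$ be the Euclidean norm. Among the nonzero exponents $a$ occurring in $Q$, take one maximizing $\|a\|/|a|$. Let $v\in\mathbb N^d$ be the primitive vector in its direction. Define an integer linear form, the *weight*, by
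$$w(n)=|n|\,\langle v,v\rangle-|v|\,\langle n,v\rangle.$$
Then $w(v)=0$. Every exponent $a$ of $Q$ satisfies
$$|v|\,\langle a,v\rangle\le|v|\,\|a\|\,\|v\|\le|a|\,\|v\|^2.$$
So $w(a)\ge0$, with equality exactly when $a\in\mathbb Nv$.

Let a subscript $k$ denote the part of weight $k$ of a series, and put $u=x^v$. We have shown that
$$Q=q(u)+Q_1+Q_2+\cdots,$$
where $q$ is a nonconstant polynomial with $q(0)=1$.

**Each $q(u)F_k$ is a polynomial.** Let $k_0$ be the least weight occurring in $P$. Since $F=P\sum_{j\ge0}(1-Q)^j$, we have $F_k=0$ for $k<k_0$. Comparing weights in $QF=P$ gives
$$q(u)F_k=P_k-\sum_{j\ge1}Q_jF_{k-j}.$$
By induction on $k$, there is $e=e(k)$ such that $q(u)^eF_k$ is a polynomial.

The half-lines $b+\mathbb Nv$, with $b\in\mathbb N^d$ and $b-v\notin\mathbb N^d$, partition $\mathbb N^d$. Summing over those of weight $k$ gives
$$F_k=\sum_bx^b\psi_b(u),\qquad \psi_b(u)=\sum_{m\ge0}f(b+mv)u^m.$$
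The series $x^bq(u)^e\psi_b(u)$ have disjoint supports, and their sum is a polynomial. So each $q^e\psi_b$ is a polynomial, and only finitely many of these $\psi_b$ are nonzero.

Each $\psi_b$ is therefore a rational Bézivin series whose poles are roots of $q$. By Corollary 2 these poles are simple, so $q\psi_b$ is already a polynomial. Hence $q(u)F_k\in K[x]$.

**Divisibility.** Introduce a variable $z$ and put $\widetilde Q=\sum_kQ_kz^k\in K[x,z]$. This is the image of $Q$ under the automorphism $x^n\mapsto z^{w(n)}x^n$ of $K[x,z^{\pm1}]$, so it is irreducible in that ring. Since $z\nmid\widetilde Q$, it is also irreducible in $K[x,z]$.

From $P=QF$ we obtain
$$A:=\sum_{k\ge k_0}q(u)P_k\,z^{k-k_0}=\widetilde Q\cdot\sum_{k\ge k_0}q(u)F_k\,z^{k-k_0}.$$
The left side is a polynomial, and the last sum lies in $K[x][[z]]$ by the previous step. Truncating that sum shows that $A\in(\widetilde Q)+(z)^j$ in $K[x,z]$ for every $j$.

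The ideal $(\widetilde Q,z)=(q(u),z)$ is proper because $q$ is nonconstant. So (K) gives $\widetilde Q\mid A$. Setting $z=1$ gives $Q\mid q(u)P$, and hence $Q\mid q(u)$. Finally, $q(u)$ is a product of binomials $1-cx^v$. ∎

## 6. Cutting $\mathbb N^d$ into cells

The next lemma follows from the theory of semilinear sets [ES, I]. We prove it directly by the subtractive Euclidean algorithm, in the form familiar from the principalization of monomial ideals.

**Lemma 5.** *Given finitely many cells $S_j\subseteq\mathbb N^d$, there is a partition of $\mathbb N^d$ into finitely many cells, each of which is contained in or disjoint from each $S_j$.*

*Proof.* Membership in a cell $a_0+\mathbb Na_1+\dots+\mathbb Na_s$ is described by finitely many conditions
$$\ell(n)\ge0\qquad\text{or}\qquad\ell(n)\equiv0\pmod N,$$
where $\ell$ is affine with integer coefficients. Indeed, complete $a_1,\dots,a_s$ to a basis of $\mathbb Q^d$. The first $s$ coordinates of $n-a_0$ must be nonnegative integers, and the others must be zero.

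A parametrization carries cells to cells and pulls such conditions back to such conditions. By successive refinement, it thus suffices to partition $\mathbb N^s$ into finitely many cells on each of which *one* given condition is always true or always false.

For a congruence, use the residue classes modulo $N$. For an inequality, write $\ell(m)=c+\sum_iw_im_i$.

Suppose first that no two $w_i$ have opposite signs. Cut each factor $\mathbb N$ into the points $0,1,\dots,|c|$ and the remaining tail. On each product cell, either $\ell$ is constant, or $\sum w_im_i$ has a fixed sign and absolute value greater than $|c|$. This partition works.

Otherwise, let $w_i>0$ be a largest coefficient and $w_j<0$ a smallest. Split $\mathbb N^s$ into the two cells $\{m_i\ge m_j\}$ and $\{m_j>m_i\}$. They are parametrized by the substitutions
$$m_i\mapsto m_i+m_j\qquad\text{and}\qquad m_j\mapsto m_j+m_i+1.$$
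The first replaces $w_j$, and the second replaces $w_i$, by $w_i+w_j$, which lies strictly between them. In each case either $\max w-\min w$ decreases, or it is unchanged and fewer coefficients attain an extreme value. Induction on this pair of numbers finishes the proof. ∎

**Proposition 6.** *If $F=\sum f(n)x^n$ has the form (4), then $\mathbb N^d$ has a finite partition into cells such that $f\circ\varphi$ is an exponential polynomial for each of their parametrizations $\varphi$.*

*Proof.* We use Leĭnartas's partial fraction argument [L], which also underlies [BS, §3]. Consider a fraction $P/(D_1\cdots D_l)$ with $D_i=(1-c_ix^{a_i})^{e_i}$ and $e_i\ge1$.

Suppose the $a_i$ are linearly dependent. Then $K(x^{a_1},\dots,x^{a_l})$ has transcendence degree less than $l$, so the $D_i$ satisfy a nontrivial polynomial relation. Dividing it by a term of least total degree gives
$$1=\sum_\nu\kappa_\nu D_1^{\nu_1}\cdots D_l^{\nu_l},\qquad\kappa_\nu\in K,$$
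where each $\nu\in\mathbb Z^l$ that occurs has a positive coordinate. Multiplying our fraction by this identity expresses it as a sum of fractions of the same kind with smaller $l$.

By induction on $l$, and after expanding the numerators, $F$ is a $K$-linear combination of series
$$\frac{x^{a_0}}{\prod_{i=1}^s(1-c_ix^{a_i})^{e_i}}
=\sum_{k\in\mathbb N^s}\ \prod_{i=1}^s\binom{k_i+e_i-1}{e_i-1}c_i^{k_i}\ x^{a_0+k_1a_1+\dots+k_sa_s},$$
with $a_1,\dots,a_s$ linearly independent. Each is supported on a cell $S$, where its coefficient is an exponential polynomial in $k$.

Apply Lemma 5 to these cells. If a piece with parametrization $\varphi$ lies in $S$, the coordinates $k_i$ of $\varphi(m)$ are affine functions of $m$. They take integer values, so they have integer coefficients. Such a substitution preserves exponential polynomials. If the piece is disjoint from $S$, the series contributes zero. Adding the contributions proves the claim. ∎

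## 7. Proof of the theorem

**(a)⇒(e).** Pass to the algebraic closure of $K$. By Propositions 3, 4 and 6, there is a finite partition of $\mathbb N^d$ into cells on which $f\circ\varphi$ is an exponential polynomial. Its values lie in $rG_0$, for the original $G$ and $r$.

For each cell, take $N$ from Lemma 1 and subdivide it into the cells parametrized by
$$m\mapsto\varphi(a+Nm),\qquad a\in\{0,\dots,N-1\}^s.$$
On each of these, Lemma 1 gives exactly the formula in (e).

**(e)⇒(d).** Summing geometric series, the part of $F$ on a cell is
$$\sum_{i=1}^l\frac{g_{i,0}\,x^{a_0}}{(1-g_{i,1}x^{a_1})\cdots(1-g_{i,s}x^{a_s})},\qquad l\le r.$$
Each summand has exactly that cell as its support. The monomials $x^{a_1},\dots,x^{a_s}$ are algebraically independent because their exponents are linearly independent.

**(d)⇒(c)⇒(b)** is immediate, and **(b)⇒(a)** holds because all derivatives of a rational function lie in $K(x)$. ∎

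## References

[AM] M. F. Atiyah and I. G. Macdonald, *Introduction to Commutative Algebra*, Addison-Wesley, 1969.

[B] J.-P. Bézivin, Sur un théorème de G. Pólya, *J. Reine Angew. Math.* 364 (1986), 60–68.

[BC] J. P. Bell and S. Chen, Power series with coefficients from a finite set, *J. Combin. Theory Ser. A* 151 (2017), 241–253.

[BNZ] J. P. Bell, K. D. Nguyen and U. Zannier, D-finiteness, rationality, and height, *Trans. Amer. Math. Soc.* 373 (2020), 4889–4906.

[BS] J. Bell and D. Smertnig, D-finite multivariate series with arithmetic restrictions on their coefficients, *Canad. J. Math.* 75 (2023); arXiv:2202.00415.

[E] J.-H. Evertse, On sums of S-units and linear recurrences, *Compositio Math.* 53 (1984), 225–244.

[ES] S. Eilenberg and M. P. Schützenberger, Rational sets in commutative monoids, *J. Algebra* 13 (1969), 173–191.

[ESS] J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, Linear equations in variables which lie in a multiplicative group, *Ann. of Math.* 155 (2002), 807–836.

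[I] R. Ito, Every semilinear set is a finite union of disjoint linear sets, *J. Comput. System Sci.* 3 (1969), 221–231.

[L] E. K. Leĭnartas, Factorization of rational functions of several variables into partial fractions, *Izv. Vyssh. Uchebn. Zaved. Mat.* (1978), no. 10, 47–51.

[P] G. Pólya, Arithmetische Eigenschaften der Reihenentwicklungen rationaler Funktionen, *J. Reine Angew. Math.* 151 (1921), 1–31.

[PS] A. J. van der Poorten and H. P. Schlickewei, Additive relations in fields, *J. Austral. Math. Soc. Ser. A* 51 (1991), 154–170.
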